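\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\ch}{\operatorname{ch}}

\title[GIT quotients and dimer combinatorics]{Variations of GIT Quotients and Dimer Combinatorics for Three-Dimensional Gorenstein Toric Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The projective crepant resolutions of a three-dimensional Gorenstein toric singularity are moduli spaces of representations of the quiver of a consistent dimer model. Nakajima described the walls and chambers in the space of stability parameters when the singularity is compound Du Val. In type $cA$, a model with $n$ faces has $n!$ chambers, indexed by sequences of zigzag paths. We remove the hypothesis on the singularity. For every consistent dimer model, we obtain all walls and their types from three kinds of subgraphs, give a wall-crossing rule, and show that a chamber is determined by $n-1$ integers between $1$ and $3n$. The number of chambers always lies between $n^{n/4}$ and $n^n$, up to factors exponential in $n$. We determine it up to such a factor for all abelian quotient singularities of lattice width at most two, and show that it equals $n!!$ for $\frac1n(1,1,n-2)$. The walls form a hyperplane arrangement only in the compound Du Val case.
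\end{abstract}

\maketitle

\section{Introduction}

\subsection{Moduli descriptions of crepant resolutions}

A crepant resolution can often be constructed as a moduli space of quiver representations in the sense of King \cite{King}. Craw and Ishii \cite{CI} proved that every projective crepant resolution of $\CC^3/G$ arises in this way when $G\subset\SL(3,\CC)$ is finite and abelian. Ishii and Ueda \cite{IU15,IU16} extended this to all three-dimensional Gorenstein toric singularities. In their setting the singularity is given by the cone over a lattice polygon $\Delta$, and the quiver $Q$ is dual to a \emph{consistent dimer model} $\Gamma$, which is a bipartite graph on the torus $\TT=\RR^2/\ZZ^2$.

The moduli space depends on a parameter in
\[
\Theta=\Bigl\{\theta\in\RR^{Q_0}\Bigm|\sum_{v\in Q_0}\theta_v=0\Bigr\},
\]
and $\Theta$ is divided by walls into chambers. A wall has type 0, I or III according as it contracts nothing, a curve or a divisor. Much is known about one chamber at a time. For abelian groups, \cite[Section~9]{CI} gives inequalities for a chamber in terms of curves and compact divisors in its moduli space. The walls of the chamber of $G$-Hilb are found in \cite{Wor}, and the corresponding chamber of a dimer model is studied in \cite{BCQ,CHT}. Less is known about the decomposition as a whole.

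\subsection{Toric compound Du Val singularities}

The toric compound Du Val (cDV) singularities are those for which $\Delta$ has no interior lattice point. Here the decomposition is understood, by the homological methods of Wemyss \cite{Wem} and the combinatorial methods of Nakajima \cite{Nak}.

For $xy=z^aw^b$ and $n=a+b$, Nakajima's main theorem \cite[Theorem~1.1]{Nak} matches the chambers with the $n!$ orderings of $n$ zigzag paths of $\Gamma$. Two consecutive paths in an ordering bound a set $R$ of faces, and $\theta(R):=\sum_{v\in R}\theta_v$ vanishes on a wall. The two paths also give the type of this wall and the side on which the chamber lies. He treats the remaining case $cD_4$ separately, and expresses the expectation that dimer combinatorics will remain effective when $\Delta$ has interior lattice points.

\subsection{Summary of results}

Let $\Gamma$ be any consistent dimer model with $n\ge2$ faces, and let $N$ be the number of lattice points of $\Delta$. We identify the faces and edges of $\Gamma$ with the vertices and arrows of $Q$, and a set of edges with its indicator vector. Each perfect matching of $\Gamma$ lies over a lattice point of $\Delta$. A weight $w\in\RR^{Q_1}$ gives a parameter $\partial w\in\Theta$, whose value at $v$ is the weight entering $v$ minus the weight leaving $v$. For $K\subset Q_1$ put
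\[
W_K=\{\partial w\mid w\ge0,\ w|_K=0\}.
\]

\begin{Definition}
A union $K$ of perfect matchings is a \emph{critical subgraph}
\begin{itemize}
\item \emph{of type} 0 if it contains exactly two perfect matchings, and they lie over the same point;
\item \emph{of type} I if it contains exactly four, and they lie over the four vertices of a parallelogram of area one;
\item \emph{of type} III if it contains exactly four, and they lie over $p-u$, $p$, $p$, $p+u$ with $u\ne0$.
\end{itemize}
\end{Definition}

Apart from isolated edges, a subgraph of type 0 is one contractible cycle, and a subgraph of type III is a pair of disjoint non-contractible cycles.

A chamber $C$ determines a triangulation $\Delta_C$ of $\Delta$ and a stable perfect matching $P_p$ over each lattice point $p$. Our first theorem extends Nakajima's description of walls, types and signs to every polygon.

\begin{Theorem}\label{thm:walls}
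Let $\Gamma$ be a consistent dimer model.
\begin{enumerate}
\item The set of non-generic parameters is the union of the cones $W_K$ for the critical subgraphs $K$. For each of them $\TT\setminus K$ has two components, and $W_K$ spans the hyperplane $\theta(R)=0$, where $R$ is the set of faces in either component.
\item Each of these cones $W_K$ is a union of walls, all having the same type as $K$.
\item A parameter $\partial w$ lies in the chamber $C$ if and only if the following hold.
\begin{itemize}
\item[\rm(0)] $w(P)>w(P_p)$ whenever $P$ is a perfect matching that differs from $P_p$ along one contractible cycle.
\item[\rm(I)] $w(P_{p_0})+w(P_{p_3})>w(P_{p_1})+w(P_{p_2})$ whenever two triangles $p_0p_1p_2$ and $p_1p_2p_3$ of $\Delta_C$ form a parallelogram.
\item[\rm(III)] $w(P_{p-u})+w(P_{p+u})>2w(P_p)$ whenever two triangles of $\Delta_C$ form a triangle with a side $[p-u,p+u]$ of lattice length two.
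\end{itemize}
\item Let $C'$ be adjacent to $C$ along $\theta(R)=0$, with $\theta(R)>0$ on $C$. If $P_p$ contains all arrows leaving $R$, then passing to $C'$ replaces these by the arrows entering $R$. Otherwise $P_p$ is unchanged.
\end{enumerate}
\end{Theorem}

In type $cA$ there is no inequality of kind (0). The differences of consecutive matchings along the two bases of $\Delta$ are the zigzag paths above, so (I) and (III) are Nakajima's $n-1$ inequalities.

We next replace his permutations. A \emph{matching system} consists of a triangulation $T$ of $\Delta$ into elementary triangles and an arbitrary perfect matching $P_p$ over each lattice point $p$. Associate to it the vector
\[
\mu=\sum_{\sigma}\ \sum_{p\in\sigma\cap\ZZ^2}P_p\in\ZZ^{Q_1},
\]
where $\sigma$ runs over the triangles of $T$. Let $\Pi$ be the convex hull of all these vectors. Write $\mu_C$ for the vector of the system of a chamber $C$, and $\ch(\Gamma)$ for the number of chambers.

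A primitive linear form $\xi$ on $\ZZ^2$ divides the lattice points of $\Delta$ into \emph{rows}, namely its non-empty fibres. The \emph{lattice width} $\omega$ is the least length of an interval $\xi(\Delta)$.

\begin{Theorem}\label{thm:chambers}
Let $\Gamma$ be a consistent dimer model.
\begin{enumerate}
\item The map $C\mapsto\mu_C$ is a bijection from the chambers to the vertices of $\Pi$, and $\overline C$ is the normal cone at $\mu_C$. A chamber is determined by the $n-1$ entries of $\mu_C$ on any spanning tree of $Q$.
\item Any two chambers are joined by at most $3n(n-1)$ wall crossings.
\item If the rows for some $\xi$ have $r_1+1,r_2+1,\dots$ points, then
\[
\prod_j r_j!\ \le\ \ch(\Gamma)\ \le\ (3n)^{n-1}.
\]
In particular $\ch(\Gamma)\ge N!/(2\omega+2)^N$, and
\[
\tfrac14\,n\log n-O(n)\ \le\ \log\ch(\Gamma)\ \le\ n\log n+O(n)
\]
with absolute implied constants.
\end{enumerate}
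\end{Theorem}

The evident upper bound, the number of regions cut out by all hyperplanes $\theta(R)=0$, is exponential in $n^2$. Type $cA$ shows that ours is optimal as a function of $n$, up to an exponential factor. The lower bound $\prod_j r_j!$ is sharp in the same sense for the following class, whose polygons have arbitrarily many interior points.

\begin{Theorem}\label{thm:two}
Let $\Gamma$ be the dimer model of a finite abelian group $G\subset\SL(3,\CC)$ of order $n$. If $\omega\le2$, then $\ch(\Gamma)=N!\,e^{O(n)}$. If $G$ has type $\frac1n(1,1,n-2)$, then
\[
\ch(\Gamma)=n!!=n(n-2)(n-4)\cdots.
\]
\end{Theorem}

Finally, the description by Weyl chambers in \cite{Nak} has no analogue outside the cDV case.

\begin{Theorem}\label{thm:arr}
The set of non-generic parameters is a union of hyperplanes if and only if $\Delta$ has no interior lattice point.
\end{Theorem}

Two questions are left open. The inequalities in Theorem~\ref{thm:walls}(3) can be redundant, as \cite[Example~9.13]{CI} shows, and we give no local rule for discarding the redundant ones. We also do not know whether $\ch(\Gamma)\le e^{O(n)}\max_\xi\prod_jr_j!$ for every $\Gamma$.

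Several of our tools come from earlier work. The reading of stability parameters as edge weights appears in Bocklandt's survey \cite{Boc}. The polytope $\Pi$ is a dilate of a fibre polytope of Billera and Sturmfels \cite{BS}, and the bijection in Theorem~\ref{thm:chambers}(1) is an instance of the relation between such polytopes and torus quotients \cite{KSZ}. Lemma~\ref{lem:rot} is a version of the computation behind the commutativity of the Hamiltonians of Goncharov and Kenyon \cite{GK}. The lower bound uses the removal of corners due to Ishii and Ueda \cite{IU15}.

\subsection{The structure of the paper}

Section~\ref{sec:pre} states the known results that we use. Section~\ref{sec:pm} expresses stability as a minimization problem for matchings. Section~\ref{sec:walls} describes the chambers and walls, and proves Theorems~\ref{thm:walls} and~\ref{thm:arr}. Section~\ref{sec:count} completes the proof of Theorem~\ref{thm:chambers}, and Section~\ref{sec:two} proves Theorem~\ref{thm:two}.

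\section{Preliminaries on dimer models and moduli spaces}\label{sec:pre}

\subsection{Dimer models and perfect matchings}

A \emph{dimer model} is a finite graph on $\TT$ with black and white nodes, in which every edge joins nodes of different colours, no node is univalent, and every face is a disc. A \emph{zigzag path} turns maximally left at white nodes and maximally right at black nodes. The model is \emph{consistent} if no zigzag path is homologically trivial, no lift of one to $\RR^2$ crosses itself, and no two lifts cross twice in the same direction. We always assume this.

The dual quiver $Q$ is oriented with the white node on the right of each arrow. Define $d\colon\RR^{Q_0}\to\RR^{Q_1}$ by $(df)_a=f(\mathsf{hd}\,a)-f(\mathsf{tl}\,a)$. Its transpose is $\partial$, which has image $\Theta$. We write $w(x)=\sum_aw_ax_a$. For $R\subset Q_0$, the vector $d\one_R$ is $1$ on arrows entering $R$, $-1$ on arrows leaving $R$, and $0$ elsewhere. Thus $w(d\one_R)=(\partial w)(R)$.

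A \emph{perfect matching} is a set of edges covering each node once. Since $\Gamma$ is bipartite, the perfect matchings are the vertices of the polytope
\[
\calP=\Bigl\{x\in\RR_{\ge0}^{Q_1}\Bigm|\sum_{a\ni\nu}x_a=1\text{ for every node }\nu\Bigr\}.
\]
The difference of two points of $\calP$ is a cocycle for the cell decomposition of $\TT$ given by $Q$. Subtracting a fixed perfect matching and taking the class gives an affine map
\[
h\colon\calP\to H^1(\TT,\RR)=\RR^2 .
\]
We say that $x$ \emph{lies over} $h(x)$. Two points lie over the same point exactly when their difference is in the image of $d$. The polygon of $\Gamma$ is $\Delta=h(\calP)$. It has area $n/2$ \cite{Gul,IU15}, so Pick's formula gives $n/2<N\le n+2$.

We write $\ominus$ for symmetric difference. If every second edge of a cycle $z$ lies in a perfect matching $P$, then $P\ominus z$ is again a perfect matching, obtained by \emph{switching} $P$ along $z$.

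\begin{Proposition}[{\cite{Bro,Gul,IU15}; see \cite[Sections~3.3 and~4.1]{Nak}}]\label{prop:boundary}
There is a unique perfect matching $P_c$ over each vertex $c$ of $\Delta$, and every edge of $\Gamma$ belongs to one of these. Let $E$ be a side at $c$ of lattice length $r$. Exactly $r$ zigzag paths have the outer normal of $E$ as their slope. They are disjoint, and the perfect matchings over the point of $E$ at lattice distance $i$ from $c$ are those obtained by switching $P_c$ along $i$ of them.
\end{Proposition}

We say that these zigzag paths \emph{belong to} $E$.

\begin{Theorem}[{\cite[Theorem~1.1 and Algorithm~10.1]{IU15}}]\label{thm:removal}
Suppose that $\Gamma$ has no bivalent node. Let $c$ be a vertex of $\Delta$ such that the convex hull $\Delta'$ of the other lattice points is two-dimensional. Let $z$ and $z'$ be any zigzag paths belonging to the two sides at $c$, one to each. Then removing suitable edges of $z\cap z'$ gives a consistent dimer model with polygon $\Delta'$.
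\end{Theorem}

\subsection{Stability parameters and crepant resolutions}

We consider representations of $Q$ of dimension vector $(1,\dots,1)$ satisfying the dimer relations. These equate the two paths that complete an arrow to a cycle around a node. The \emph{cosupport} of a representation is the set $K$ of arrows acting as zero. Its subrepresentations correspond to the sets $R\subset Q_0$ all of whose leaving arrows lie in $K$. It is \emph{$\theta$-semistable} if $\theta(R)\ge0$ for all these $R$, and \emph{$\theta$-stable} if the inequality is strict for $R\ne\varnothing,Q_0$.

A parameter is \emph{generic} if every semistable representation is stable. A \emph{chamber} is a class of generic parameters with the same stable representations. There are finitely many chambers. They are open convex polyhedral cones, and their union is dense \cite[Section~6]{IU16}, \cite[Section~4]{BCQ}.

\begin{Proposition}[{\cite{IU08,Moz}; see \cite[Section~3]{Nak}}]\label{prop:moduli}
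For a chamber $C$, the moduli space $\calM_C$ is the toric crepant resolution given by a triangulation $\Delta_C$ of $\Delta$ into elementary triangles. There is a perfect matching $P_p$ over each lattice point $p$ such that the non-empty cosupports of stable representations are the sets $\bigcup_{p\in\sigma\cap\ZZ^2}P_p$, for the simplices $\sigma$ of $\Delta_C$. The linearisation $\partial w$ induces the class
\[
L_C(\partial w)=\sum_pw(P_p)D_p,
\]
where $D_p$ is the toric divisor of $p$. This class is ample if $\partial w\in C$.
\end{Proposition}

\subsection{Wall-and-chamber structures}

A \emph{wall} is a facet of the closure of a chamber. It consists of non-generic parameters, so it lies in a hyperplane $\theta(R)=0$.

\begin{Proposition}[{\cite[Sections~9--11]{IU16}; see \cite[Section~3.4]{Nak}}]\label{prop:types}
Let $\theta_0$ be a general point of a wall of $C$. The morphism from $\calM_C$ defined by $L_C(\theta_0)$ is one of the following.
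\begin{itemize}
\item Type $0$: an isomorphism.
\item Type {\rm I}: the contraction of the curve given by the diagonal of a parallelogram of area one.
\item Type {\rm III}: the contraction of a toric divisor to a curve.
\end{itemize}
The contraction is primitive, so all contracted curves are numerically proportional.
\end{Proposition}

\section{Observations on perfect matchings}\label{sec:pm}

\subsection{Symmetric differences}\label{subsec:sym}

Let $P$ and $P'$ be perfect matchings. Then $P\ominus P'$ is a disjoint union of simple cycles, and the perfect matchings contained in $P\cup P'$ are obtained by switching $P$ along any subset of them. Switching along a cycle changes $h$ by the Poincar\'e dual of its class, which we call its \emph{contribution}. A contractible cycle contributes $0$. The other cycles are disjoint simple curves on a torus, so they contribute $\pm u$ for a single primitive vector $u$.

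To \emph{exchange} a cycle means to switch both $P$ and $P'$ along it. This preserves $P+P'$ and $P\ominus P'$.

\begin{Lemma}\label{lem:odd}
Let $P_0,\dots,P_3$ lie over the vertices $p_0,\dots,p_3$ of a parallelogram, with $p_0+p_3=p_1+p_2$. Then $P_0+P_3-P_1-P_2$ has an entry equal to $\pm1$.
\end{Lemma}

\begin{proof}
Otherwise all entries are even, so $P_0\ominus P_3=P_1\ominus P_2$. The diagonals $p_3-p_0$ and $p_2-p_1$ would then be parallel.
\end{proof}

\begin{Lemma}\label{lem:rot}
For each perfect matching $P$ there is a linear form $\rho_P$ on $\RR^{Q_1}$ with the following properties.
\begin{enumerate}
\item For any perfect matching $P'$, the number $\rho_P(P'-P)$ is a sum of terms $\pm1$, one for each contractible cycle of $P\ominus P'$.
\item Let $v$ be a face bounded by a simple cycle, and let $\kappa$ be the number of nodes on this cycle whose edge in $P$ is not on the cycle. Then $\rho_P(d\one_{\{v\}})=\pm(1-\kappa/2)$.
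\end{enumerate}
\end{Lemma}

\begin{proof}
Draw the edges as smooth arcs in the flat torus. Arrange that at each node the edges outside $P$ leave in a common direction, opposite to that of the edge in $P$. Let $2\pi\rho_P(a)$ be the angle through which the tangent turns along $a$, from its white end to its black end.

A cycle of $P\ominus P'$ is now a simple closed curve with continuous tangent. Its total turning is $\pm2\pi$ if it is contractible and $0$ otherwise. Orient it so that its edges in $P'$ run from white to black. Summing over the cycles gives (1).

In (2), the face has interior angle $0$ at $\kappa$ nodes and $\pi$ at the others. The total turning along its edges is therefore $\pm(2\pi-\kappa\pi)$. Entering and leaving arrows alternate around $v$, and (2) follows.
\end{proof}

\subsection{Optimal matchings}

Let $\theta=\partial w$. We call $x\in\calP$ \emph{$\theta$-optimal} if it minimizes $w$ among the points over $h(x)$. This depends only on $\theta$, because $w(df)=\sum_v\theta_vf(v)$.

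By Gale's theorem on flows \cite{Gale}, $\theta\in W_K$ if and only if $\theta(R)\ge0$ whenever all arrows leaving $R$ lie in $K$. In particular, a representation with cosupport $K$ is $\theta$-semistable exactly when $\theta\in W_K$.

\begin{Lemma}\label{lem:opt}
A point $x\in\calP$ with support $K$ is $\theta$-optimal if and only if $\theta\in W_K$. In that case every point of $\calP$ supported in $K$ is $\theta$-optimal.
\end{Lemma}

\begin{proof}
If $\theta=\partial w$ with $w\ge0$ and $w|_K=0$, every point supported in $K$ minimizes $w$ on $\calP$. Conversely, let $x$ be optimal, and suppose that all arrows leaving $R$ lie in $K$. Then $x+\varepsilon\,d\one_R\in\calP$ for small $\varepsilon>0$, so $\theta(R)\ge0$.
\end{proof}

A matching system defines a continuous section $s\colon\Delta\to\calP$ of $h$, which sends $p$ to $P_p$ and is affine on each triangle. Write $s_C$ for the section of a chamber $C$.

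\begin{Lemma}\label{lem:unique}
For $\theta\in C$ and $q\in\Delta$, the point $s_C(q)$ is the only $\theta$-optimal point over $q$. Moreover, no $P_p\ominus P_{p'}$ contains a contractible cycle.
\end{Lemma}

\begin{proof}
The support of $s_C(q)$ is the cosupport of a stable representation. So $s_C(q)$ is optimal for every parameter in $C$, by Lemma~\ref{lem:opt}. A point of a polytope that minimizes an open set of linear forms is the unique minimizer of each of them.

Exchanging a contractible cycle of $P_p\ominus P_{p'}$ would give different matchings over $p$ and $p'$ with the same total weight. This contradicts uniqueness.
\end{proof}

For $\theta=\partial w$, consider the convex piecewise affine function
\[
\psi_w(q)=\min\{w(x)\mid x\in\calP,\ h(x)=q\}.
\]
The faces of its graph project to the \emph{cells} of a subdivision $\Delta_\theta$ of $\Delta$. Another choice of $w$ changes $\psi_w$ by an affine function, so $\Delta_\theta$ depends only on $\theta$. A convex combination of optimal points lying over a common cell is optimal.

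If $\theta\in\overline C$, then $\psi_w=w\circ s_C$ by continuity. Hence $\Delta_C$ refines $\Delta_\theta$, and this refinement gives the toric morphism defined by $L_C(\theta)$.

\section{Wall-and-chamber structures and critical subgraphs}\label{sec:walls}

\subsection{Vectors associated to chambers}

An elementary triangle has area $1/2$. The vector of a matching system with section $s$ is therefore
\begin{equation}\label{eq:int}
\mu=6\int_\Delta s(q)\,dq.
\end{equation}
Two sections differ pointwise by an element of the image of $d$. So $\Pi$ lies in a translate of this image, whose dual space is $\Theta$. The normal cone at a vertex means the cone of linear forms minimized there.

\begin{Theorem}\label{thm:vertex}
The map $C\mapsto\mu_C$ is a bijection from the chambers to the vertices of $\Pi$, and $C$ is the interior of the normal cone at $\mu_C$.
\end{Theorem}

\begin{proof}
Let $\partial w\in C$, and take any matching system, with section $s$ and vector $\mu$. Lemma~\ref{lem:unique} and \eqref{eq:int} give $w(\mu)\ge w(\mu_C)$. By continuity, equality forces $s=s_C$. Thus $\mu_C$ is a vertex, and $C$ lies in the interior of its normal cone.

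If $\mu_{C'}=\mu_C$, then $s_{C'}=s_C$. The supports of the values of $s_C$ are the non-empty cosupports of the stable representations. Stability depends only on the cosupport, so $C'=C$.

Since the chambers have dense union, there is no other vertex, and each chamber is dense in its normal cone. Being open and convex, it is the interior of that cone.
\end{proof}

\subsection{Wall crossings and critical subgraphs}

\begin{Lemma}\label{lem:crit}
Let $K$ be a critical subgraph. Then $\TT\setminus K$ has two components. If $R$ is the set of faces in one of them, then $W_K$ spans the hyperplane $\theta(R)=0$ and contains no generic parameter.
\end{Lemma}

\begin{proof}
Let $F$ be the face of $\calP$ formed by the points supported in $K$. It contains a point $x$ with support exactly $K$, so its direction is the space of all cocycles supported in $K$. A coboundary $df$ is supported in $K$ exactly when $f$ is constant on each component of $\TT\setminus K$. The number of components is therefore $1+\dim F-\dim h(F)$.

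In type 0, $F$ is a segment over a point. In type I, it is a tetrahedron over a parallelogram, by Lemma~\ref{lem:odd}. In type III, the matchings over $p-u$ and $p+u$ differ along at least two cycles, since $2u$ is not primitive. As $K$ contains only four matchings, there are exactly two cycles, and $F$ is a parallelogram over a segment. In all three cases there are two components.

The span of $W_K$ consists of the parameters with sum zero on each component. For $\theta\in W_K$, both $x$ and $x+\varepsilon\,d\one_R$ are optimal. So $\theta$ is not generic, by Lemma~\ref{lem:unique}.
\end{proof}

Now let $W$ be a wall between chambers $C$ and $C'$. Choose $R$ such that $\theta(R)=0$ on $W$ and $\theta(R)>0$ on $C$. Write $P_p$ and $P'_p$ for the stable matchings of the two chambers.

\begin{Proposition}\label{prop:cross}
Let $\theta_0$ be in the relative interior of $W$. For $q\in\Delta$, the $\theta_0$-optimal points over $q$ form the possibly degenerate segment from $s_C(q)$ to $s_{C'}(q)$, and
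\begin{equation}\label{eq:cross}
s_{C'}(q)=s_C(q)+\min\{s_C(q)_a\mid a\text{ leaves }R\}\cdot d\one_R .
\end{equation}
\end{Proposition}

\begin{proof}
The optimal points form a face of the polytope $h^{-1}(q)$. By continuity, this face contains $s_C(q)$ and $s_{C'}(q)$. Each of its vertices is the unique optimal point for an open set of parameters having $\theta_0$ in its closure. Such a set meets $C$ or $C'$, so the vertex is $s_C(q)$ or $s_{C'}(q)$.

Write $s_{C'}(q)-s_C(q)=df$. Every parameter in $W$ annihilates $f$, so $df=t\,d\one_R$ for some $t$. Since $\theta(R)<0$ on $C'$, optimality of $s_{C'}(q)$ forces $t$ to be the largest number with $s_C(q)+t\,d\one_R\ge0$.
\end{proof}

\begin{Lemma}\label{lem:change}
Suppose that $P_p\ne P'_p$, and put $K=P_p\cup P'_p$. Then $P'_p-P_p=d\one_R$ and $W\subset W_K$. Either the support of $d\one_R$ is one contractible cycle and $K$ is critical of type $0$, or it is two non-contractible cycles and $K$ is critical of type {\rm III}. In the second case $p$ is not a vertex of $\Delta_{\theta_0}$.
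\end{Lemma}

\begin{proof}
The first equality follows from \eqref{eq:cross}. The midpoint of $P_p$ and $P'_p$ is optimal on $W$, so $W\subset W_K$ by Lemma~\ref{lem:opt}. All matchings in $K$ are thus $\theta_0$-optimal, and by Proposition~\ref{prop:cross} only two of them lie over $p$.

Consequently the contributions of the cycles of $P_p\ominus P'_p$ have sum zero, and no proper non-empty subset of them has sum zero. By Section~\ref{subsec:sym}, the list of contributions is $(0)$ or $(u,-u)$. In the second case there are optimal matchings over $p\pm u$ with sum $P_p+P'_p$. For $\theta_0=\partial w$, the function $\psi_w$ is then affine on $[p-u,p+u]$.
\end{proof}

\begin{Theorem}\label{thm:types}
Every wall $W$ lies in $W_K$ for a critical subgraph $K$ of the same type. More precisely:
\begin{itemize}
\item[\rm(0)] If $W$ has type $0$, then $d\one_R=P'_p-P_p$ for some $p$, and its support is one contractible cycle.
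\item[\rm(I)] If $W$ has type {\rm I}, then $d\one_R=P_{p_0}+P_{p_3}-P_{p_1}-P_{p_2}$ for a parallelogram as in Theorem~\ref{thm:walls}{\rm(3)}, and $P'_p=P_p$ for all $p$.
\item[\rm(III)] If $W$ has type {\rm III}, then $d\one_R=P_{p-u}+P_{p+u}-2P_p$ for a triangle as in Theorem~\ref{thm:walls}{\rm(3)}, and its support is two non-contractible cycles. No diagonal of a parallelogram of area one is contracted.
\end{itemize}
\end{Theorem}

\begin{proof}
Take $\theta_0$ general in $W$. In types 0 and I, every lattice point is a vertex of $\Delta_{\theta_0}$, so only the first case of Lemma~\ref{lem:change} can occur.

\emph{Type} 0. Here $\Delta_{\theta_0}=\Delta_C$. As $\Delta_{C'}$ refines this subdivision, $\Delta_{C'}=\Delta_C$. Since $s_C\ne s_{C'}$, we have $P_p\ne P'_p$ for some $p$, and Lemma~\ref{lem:change} applies.

\emph{Type} I. A parallelogram formed by triangles $p_0p_1p_2$ and $p_1p_2p_3$ of $\Delta_C$ is a cell. Let $q$ be its centre. Then $s_C(q)=\frac12(P_{p_1}+P_{p_2})$, and $\frac12(P_{p_0}+P_{p_3})$ is also $\theta_0$-optimal. By Proposition~\ref{prop:cross},
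\begin{equation}\label{eq:par}
P_{p_0}+P_{p_3}-P_{p_1}-P_{p_2}=t\,d\one_R
\end{equation}
with $t\ge0$. Lemma~\ref{lem:odd} gives $t=1$.

Suppose that $P_p\ne P'_p$ for some $p$. Lemmas~\ref{lem:change} and~\ref{lem:rot} give $\rho_{P_p}(d\one_R)=\pm1$. On the other hand, $\rho_{P_p}(P_{p_i}-P_p)=0$ for each $i$, by Lemmas~\ref{lem:rot} and~\ref{lem:unique}. This contradicts \eqref{eq:par}. Hence $P_p$ is the only $\theta_0$-optimal point over each lattice point $p$.

Put $K=\bigcup_iP_{p_i}$. The average of the four matchings is optimal on $W$, so $W\subset W_K$. Write $\theta_0=\partial w$ with $w\ge0$ and $w|_K=0$. The zero set of $\psi_w$ is a cell containing the parallelogram, so it equals the parallelogram. Any matching in $K$ is thus optimal and lies over some $p_i$. It is therefore $P_{p_i}$, and $K$ is critical of type I.

\emph{Type} III. Let $D_p$ be the contracted divisor. Then $p$ is in the relative interior of a one-dimensional cell, with primitive direction $u$, say. The general fibre of $D_p$ has intersection numbers $1,-2,1$ with $D_{p-u},D_p,D_{p+u}$, and $0$ with the other toric divisors.

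The curve given by an interior edge of $\Delta_C$ has intersection number $1$ with the divisors of the two opposite vertices. It can have negative intersection only with those of its endpoints. By primitivity, every contracted edge has $p$ as an endpoint and $p\pm u$ as its opposite vertices. This gives the required triangle and excludes parallelograms.

Some cycle of $P_{p-u}\ominus P_{p+u}$ contributes $u$. Exchanging it gives two distinct matchings over $p$. Their average is $\frac12(P_{p-u}+P_{p+u})$, which is optimal, so both are optimal. They must be $P_p$ and $P'_p$. Thus $P_p+P'_p=P_{p-u}+P_{p+u}$, and $P_p\ominus P'_p$ contains a non-contractible cycle. The second case of Lemma~\ref{lem:change} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:walls}]
By Theorem~\ref{thm:vertex}, the non-generic parameters are the points of the walls. So (1) follows from Lemma~\ref{lem:crit} and Theorem~\ref{thm:types}. Part (4) is \eqref{eq:cross} at a lattice point.

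The inequalities in (3) hold on $C$ by Lemmas~\ref{lem:unique} and~\ref{lem:odd}. By Theorem~\ref{thm:types}, they include the inequality of every facet of $\overline C$. This proves (3).

For (2), let $\theta_0$ be a general point of $W_K$. It is a general point of some wall $W$. The optimal points are the same throughout the relative interior of $W$, so $W\subset W_K$ by Lemma~\ref{lem:opt}. Hence $W_K$ is a union of walls.

Write $\theta_0=\partial w$ with $w\ge0$ vanishing exactly on $K$. The zero set of $\psi_w$ is a cell, and it is the convex hull of the images of the matchings in $K$. If $K$ has type III, this cell is $[p-u,p+u]$, so $D_p$ is contracted and $W$ has type III. If $K$ has type I, the cell is a parallelogram of area one, which excludes types 0 and III for $W$. If $K$ has type 0, two optimal matchings over one point differ along one contractible cycle. Proposition~\ref{prop:cross} and Theorem~\ref{thm:types} then exclude types I and III.
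\end{proof}

\subsection{Hyperplane arrangements}

\begin{proof}[Proof of Theorem~\ref{thm:arr}]
If $\Delta$ has no interior lattice point, the singularity is cDV, and the walls form a hyperplane arrangement by \cite{Wem,Nak}. Suppose instead that a perfect matching $P$ lies over an interior lattice point. We find a hyperplane that contains both a wall and a generic parameter.

The quiver obtained from $Q$ by deleting $P$ has no oriented cycle. Indeed, for such a cycle $\gamma$, the sum $\sum_{a\in\gamma}x_a$ would be an affine function of $h(x)$. It would be non-negative on $\Delta$, not identically zero, and zero at an interior point.

So there is a face $v$ such that every arrow with tail $v$ lies in $P$. Each corner of $v$ is adjacent to such an arrow, and $P$ has only one edge at each node. The corners of $v$ therefore lie at distinct nodes. Thus $v$ is bounded by a simple cycle $z$, along which $P$ can be switched. The subgraph $P\cup z$ is critical of type 0, so the hyperplane $H=\{\theta_v=0\}$ contains a wall.

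Consider the affine function $\kappa(x)=|z|-2\sum_{a\in z}x_a$ on $\calP$. On a perfect matching it is even, and equals the number in Lemma~\ref{lem:rot}(2). It vanishes exactly when the matching can be switched along $z$. Hence $\kappa(P)=0$, whereas $\kappa(P_c)\ge2$ for each vertex $c$ of $\Delta$, by the uniqueness of $P_c$. The average $x$ of the $P_c$ has positive entries. For small $\varepsilon>0$, the point $x+\varepsilon(x-P)$ lies in $\calP$ and has $\kappa>2$. So some perfect matching $P^*$ has $\kappa(P^*)>2$, and
\begin{equation}\label{eq:saddle}
\rho_{P^*}(d\one_{\{v\}})\ne0 .
\end{equation}

Since $\TT\setminus P^*$ is connected, $W_{P^*}$ has non-empty interior in $\Theta$. This interior meets $H$, because $P^*$ omits an arrow entering $v$ and an arrow leaving $v$. Suppose that $H$ contains no generic parameter. Then $P^*$ is optimal for a general point $\theta_0$ of some wall in $H$.

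By Theorem~\ref{thm:types}, we can write $d\one_{\{v\}}=\sum_it_iP_i$, with $\sum_it_i=0$ and with $\theta_0$-optimal perfect matchings $P_i$. If $P_i\ominus P^*$ had a contractible cycle, exchanging it would give a second optimal matching over $h(P^*)$. By Proposition~\ref{prop:cross}, that matching would be $P^*\pm d\one_{\{v\}}$, which is impossible as $\kappa(P^*)\ne0$. Therefore $\rho_{P^*}(P_i-P^*)=0$ for every $i$. This contradicts \eqref{eq:saddle}.
\end{proof}

\section{Numbers of chambers and zigzag paths}\label{sec:count}

\subsection{The upper bound}

The vector $\mu_C$ is a sum of $3n$ perfect matchings, which include those over the vertices of $\Delta$. By Proposition~\ref{prop:boundary}, its entries lie in $\{1,\dots,3n\}$.

A coboundary that vanishes on a spanning tree of $Q$ is zero. Restriction to such a tree therefore identifies $\Pi$ with a lattice polytope in $[1,3n]^{n-1}$. Together with Theorem~\ref{thm:vertex}, this proves Theorem~\ref{thm:chambers}(1) and the bound $\ch(\Gamma)\le(3n)^{n-1}$.

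Walls correspond to edges of $\Pi$, and the graph of a lattice polytope in $[0,k]^m$ has diameter at most $km$ \cite{KO}. This proves Theorem~\ref{thm:chambers}(2).

\subsection{The lower bound}

Call a tuple $(P_p)$, indexed by the lattice points of $\Delta$, an \emph{optimal family} if there is a weight $w$ for which each $P_p$ is the unique lightest perfect matching over $p$. Let $m(\Gamma)$ be the number of optimal families.

The weights giving a fixed family form an open set, so one of them maps into a chamber. By Lemma~\ref{lem:unique}, the optimal families are exactly the families of stable matchings of the chambers. In particular,
\[
1\le m(\Gamma)\le\ch(\Gamma).
\]

Removing a bivalent node and merging its two neighbours preserves consistency. It also preserves the map $h\colon\calP\to\Delta$ up to affine isomorphism, and hence the number $m(\Gamma)$. We may thus assume that there is no bivalent node whenever we apply Theorem~\ref{thm:removal}.

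\begin{Lemma}\label{lem:peel}
Let $c$ and $\Delta'$ be as in Theorem~\ref{thm:removal}, and let $E$ be a side at $c$ of lattice length $r$. There are consistent dimer models $\Gamma^{(1)},\dots,\Gamma^{(r)}$ with polygon $\Delta'$ such that
\[
m(\Gamma)\ge m(\Gamma^{(1)})+\dots+m(\Gamma^{(r)}).
\]
\end{Lemma}

\begin{proof}
Let $z_1,\dots,z_r$ be the zigzag paths belonging to $E$, and let $z'$ belong to the other side at $c$. Let $\Gamma^{(i)}$ be obtained from the pair $(z_i,z')$ by Theorem~\ref{thm:removal}.

Take an optimal family of $\Gamma^{(i)}$ and a weight defining it. Give the removed edges very large weights. The members of the family remain the unique lightest matchings over their points. Adding the unique matching $P_c$ over $c$ therefore gives an optimal family of $\Gamma$. For fixed $i$, this construction is injective.

It remains to recover $i$ from the family. Since $c\notin\Delta'$, some removed edge $a$ lies in $P_c$, and $a\in z_i$. By Proposition~\ref{prop:boundary}, the member of the family over the lattice point of $E$ next to $c$ is $P_c\ominus z_j$ for some $j$. It avoids $a$, so $a\in z_j$. The paths $z_1,\dots,z_r$ are disjoint, whence $j=i$.
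\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:chambers}{\rm(3)}]
We prove $m(\Gamma)\ge\prod_jr_j!$ by induction on $N$. There is nothing to prove if all $r_j\le1$, so suppose that some row has at least three points.

We can choose an endpoint $c$ of the first or last row for which $\Delta'$ is two-dimensional. To see this, try an endpoint of the first row. If the other lattice points are collinear, they form the row with at least three points, and this is the last row. An endpoint of the last row then works.

Let the row of $c$ have $r+1$ points. The rows of $\Delta'$ are those of $\Delta$ with $c$ deleted. If $r\ge1$, the row of $c$ is a side of lattice length $r$. Lemma~\ref{lem:peel} for this side supplies the factor $r=r!/(r-1)!$ needed for the induction. If $r=0$, the product is unchanged, and we apply the lemma to either side at $c$.

Now choose $\xi$ attaining the lattice width. There are at most $\omega+1$ rows, so the multinomial theorem gives $\prod_j(r_j+1)!\ge N!/(\omega+1)^N$. As $r_j+1\le2^{r_j}$, we obtain
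\begin{equation}\label{eq:lower}
\ch(\Gamma)\ge\prod_jr_j!\ge\frac{N!}{(2\omega+2)^N}.
\end{equation}
A plane convex body of lattice width $\omega$ has area at least $3\omega^2/8$ \cite{FM}. Hence $\omega^2\le4n/3\le8N/3$. Since $n/2<N\le n+2$, Stirling's formula gives
\[
\log\ch(\Gamma)\ge\tfrac12N\log N-O(n)\ge\tfrac14n\log n-O(n).\qedhere
\]
\end{proof}

\section{Abelian quotient singularities of width at most two}\label{sec:two}

Let $G\subset\SL(3,\CC)$ be a diagonal group of order $n$. Write its character group additively, and let $\alpha,\beta,\gamma$ be the characters of the coordinates. They generate the character group, and $\alpha+\beta+\gamma=0$.

The dimer model of $G$ is dual to the McKay quiver \cite{UY}. This has arrows $x_v,y_v,z_v$ from each character $v$ to $v+\alpha,v+\beta,v+\gamma$. The white and black nodes correspond to the triangles of the forms $xyz$ and $xzy$. The polygon is a triangle, and the barycentric coordinates of $h(P)$ are the numbers of $x$-, $y$- and $z$-arrows in $P$, divided by $n$.

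An integral affine function on $\Delta$ takes values $a,b,c$ at the vertices with $a\alpha+b\beta+c\gamma=0$. If $\omega\le2$, then after permuting the coordinates we have
\[
\gamma=0,\qquad\text{or}\qquad\alpha=\beta,\qquad\text{or}\qquad2\gamma=0\ne\gamma\ \text{ and }\ n\ge4 .
\]
The first case has type $cA$, with $\ch(\Gamma)=n!$ and $N=n+2$. We treat the other two in turn.

\subsection{The case $\alpha=\beta$}

\begin{Proposition}\label{prop:double}
If $G$ has type $\frac1n(1,1,n-2)$, the chambers are in bijection with the sequences in $\ZZ/n\times\ZZ/(n-2)\times\cdots$, where the last factor is $\ZZ/2$ or $\ZZ/3$.
\end{Proposition}

\begin{proof}
The lattice points are the two vertices $(1,0,0)$ and $(0,1,0)$, and the collinear points $p_k=\frac1n(k,k,n-2k)$ for $0\le k\le n/2$. No two primitive segments between them cross, so there is only one triangulation. The chambers thus correspond to the optimal families.

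The nodes are $x_iy_{i+1}z_{i+2}$ and $y_ix_{i+1}z_{i+2}$ for $i\in\ZZ/n$. For a perfect matching $P$, it follows that $P(x_i)-P(y_i)$ is independent of $i$. The values $\pm1$ give the matchings over $(1,0,0)$ and $(0,1,0)$. If the value is $0$, then $P$ is determined by $I=\{i\mid x_i\in P\}$. This can be any \emph{sparse} subset of the cycle $\ZZ/n$, that is, one without two neighbours. The matching lies over $p_{|I|}$. Up to a constant, its weight is $\sum_{i\in I}a_i$, where the numbers
\[
a_i=w(x_i)+w(y_i)-w(z_{i+1})-w(z_{i+2})
\]
can be prescribed freely. We must therefore count the sequences $(I_1,I_2,\dots)$ in which, for some $(a_i)$, each $I_k$ is the unique lightest sparse set of size $k$. For $n=2,3$ there are $n$ of them.

For $n\ge4$ we use the well-known greedy contraction for this minimization problem. Suppose that $a_i$ is the strictly smallest weight, so that $I_1=\{i\}$. Every lightest sparse set of size $k\ge1$ contains either $i$ or both of $i\pm1$. Indeed, if it contains just one of $i\pm1$, replacing that element by $i$ makes it lighter. If it contains none of the three, replacing any element by $i$ does so.

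Merge $i-1,i,i+1$ into one element $*$, of weight $a_*=a_{i-1}+a_{i+1}-a_i$. From a sparse set containing $i$, delete $i$. In one containing both of $i\pm1$, replace them by $*$. This is a bijection from the sparse sets of size $k$ of these two kinds to the sparse sets of size $k-1$ in a cycle of length $n-2$. It lowers all weights by $a_i$.

Any weights on the shorter cycle arise in this way: take $a_i=-2L$ and $a_{i\pm1}=a_*/2-L$ with $L$ large. So the sequences with $I_1=\{i\}$ correspond bijectively to the sequences for $n-2$. The assertion follows by induction.
\end{proof}

\subsection{The case $2\gamma=0$}

Write $n=2k$ with $k\ge2$. The cosets of $\{0,\gamma\}$ are represented by $l\alpha$ for $l\in\ZZ/k$. Call the two $z$-arrows in the $l$th coset the \emph{site} $l$. Call the two $x$-arrows and two $y$-arrows between the cosets $l-1$ and $l$, in the directions $l-1\to l$ and $l\to l-1$ respectively, the \emph{bond} $l$.

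In $\Gamma$, a bond is a $4$-cycle whose edges alternate between the kinds $x$ and $y$. Its two white nodes meet the two edges of site $l-1$, and its two black nodes meet those of site $l$. A perfect matching therefore uses the same number of edges at every site. This number is $0$, $1$ or $2$, and it divides the lattice points into three rows. They have $k+1$, $r+1$ and $1$ points respectively, where $r\le k/2$. Along a row, the number of $x$-arrows increases in steps of two.

\begin{Proposition}\label{prop:chain}
In this case $k!\,r!\le\ch(\Gamma)\le16^n\,k!\,r!$.
\end{Proposition}

\begin{proof}
The lower bound is Theorem~\ref{thm:chambers}(3). For the upper bound, fix $w$ with $\partial w$ in a chamber. We encode its optimal family.

Let $\lambda_l$ be the total weight of the $x$-edges of bond $l$ minus that of its $y$-edges. A matching without $z$-edges chooses the $x$-pair or the $y$-pair in each bond. So the $\lambda_l$ are distinct, and their order determines the optimal matchings of that row.

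A matching in the middle row amounts to a choice of one edge at each site. It then uses one edge of each bond. The kind of this edge changes exactly when one, but not both, of the two adjacent choices changes. Let $P_0,\dots,P_r$ be the optimal matchings of this row, with increasing numbers of $x$-edges. Put $\tau_j=w(P_j)-w(P_{j-1})$. Lemma~\ref{lem:unique} gives $\tau_1<\dots<\tau_r$.

\emph{Step} 1. Let $A_j$ be the set of sites where $P_{j-1}$ and $P_j$ differ. It is neither empty nor all of $\ZZ/k$, since the number of $x$-edges changes. Changing the choices on one maximal arc of $A_j$ changes the kinds at its two end bonds only. For some such arc, both change from $y$ to $x$. Exchanging the choices of $P_{j-1}$ and $P_j$ on that arc gives matchings over the same two points with the same sum. By uniqueness, the arc is all of $A_j$.

Thus $A_j$ is an arc, and at step $j$ its two end bonds change from $y$ to $x$. In particular, each bond changes its kind at most once in the sequence $P_0,\dots,P_r$.

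\emph{Step} 2. Suppose that both $l-1$ and $l$ lie in $A_j$. Cut the arc at bond $l$. Let $P'$ and $P''$ be obtained from $P_{j-1}$ by changing the choices on one part or on the other. Then $P'+P''$ agrees with $P_{j-1}+P_j$ outside bond $l$. On that bond, $P_{j-1}$ and $P_j$ use the two edges of one kind, and $P'$ and $P''$ use those of the other kind.

If bond $l$ has kind $y$ in $P_j$, then $P'$ and $P''$ lie over $h(P_j)$, and
\[
2w(P_j)<w(P_{j-1})+w(P_j)+\lambda_l,\qquad\text{that is,}\qquad\tau_j<\lambda_l .
\]
If it has kind $x$, then they lie over $h(P_{j-1})$, and
\[
2w(P_{j-1})<w(P_{j-1})+w(P_j)-\lambda_l,\qquad\text{that is,}\qquad\tau_j>\lambda_l .
\]

\emph{Step} 3. Put $J_l=\{j\mid l\in A_j\}$. By Step 1, the sets $J_{l-1}$ and $J_l$ differ in at most one element. Suppose that $J_l$ is obtained by deleting $j$, and let $i\in J_l$. Bond $l$ has kind $y$ in $P_i$ if $i<j$, and kind $x$ if $i>j$. By Step 2, $\tau_i<\lambda_l$ in the first case and $\tau_i>\lambda_l$ in the second. Hence $J_l$ arises from $J_{l-1}$ by one of four operations:
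\begin{itemize}
\item doing nothing;
\item inserting an element;
\item deleting the largest element $j$ with $\tau_j<\lambda_l$;
\item deleting the smallest element $j$ with $\tau_j\ge\lambda_l$.
\end{itemize}
As $l$ runs from $1$ to $k$, each $j$ is inserted exactly once.

\emph{Step} 4. The sets $J_l$ and the matching $P_0$ determine $P_1,\dots,P_r$. The optimal family is therefore determined by the following data, listed with bounds for their numbers:
\begin{itemize}
\item the order of the $\lambda_l$, and the positions of the $\tau_j$ among them: $k!\,2^{k+r}$;
\item the matching $P_0$ and the set $J_0$: $2^{k+r}$;
\item the operation used at each bond: $4^k$;
\item the order in which the elements are inserted: $r!$.
\end{itemize}
So $m(\Gamma)\le2^{5k}k!\,r!$. A lattice polygon whose triangulations into elementary triangles have $e$ interior edges has at most $2^e$ such triangulations \cite{Anc}, and here $e\le3k$. A chamber is determined by its triangulation and its optimal family. Hence $\ch(\Gamma)\le2^{8k}k!\,r!$.
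\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
The exact count is Proposition~\ref{prop:double}. For $\omega\le2$, \eqref{eq:lower} gives $\ch(\Gamma)\ge N!/6^N$. It remains to bound $\ch(\Gamma)$ from above in the three cases. If $\gamma=0$, then $\ch(\Gamma)=n!\le N!$. If $\alpha=\beta$, then $N=\lfloor n/2\rfloor+3$ and $n!!\le2^nN!$. In the last case $N=k+r+3$, and Proposition~\ref{prop:chain} gives $\ch(\Gamma)\le16^nN!$.
\end{proof}

\end{document}
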